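\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Powers from products of disjoint blocks]{Powers from products of disjoint blocks of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D41, 11D72, 11B25}
\keywords{Diophantine equations, products of consecutive integers, Ulas's conjecture, zero-sum sequences, arithmetic Kakeya sets}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $k \geq 1$ and $r \geq 2k-1$ be integers. We show that the equation
\begin{align*}
\prod_{i=1}^r x_i(x_i+1)\cdots(x_i+k-1) = y^2
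\end{align*}
has infinitely many solutions in positive integers for which the $r$ blocks of consecutive integers are pairwise disjoint. This proves a conjecture of Ulas, and gives a negative answer to a question of Erd\H{o}s and Graham for every block length. The proof comes from reading a shifted multiplication table by rows and by columns. We also prove the analogous statement for all higher powers and for blocks of unequal lengths, with a quasi-polynomial bound on the number of blocks required.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $x$ and $k$, call $\{x,x+1,\ldots,x+k-1\}$ a \emph{block} of length $k$, and write
\begin{align*}
f_k(x) = x(x+1)\cdots(x+k-1)
\end{align*}
for its product. By a theorem of Erd\H{o}s and Selfridge \cite{ES}, no block of length at least two has a perfect power as its product. Xu \cite{Xu} recently proved the same for all sufficiently long primitive arithmetic progressions of positive integers.

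The situation changes when several blocks are multiplied together. Fix an exponent $\ell \geq 2$ and lengths $k_1,\ldots,k_r$, and consider the equation
\begin{align}\label{eq:main}
f_{k_1}(x_1) f_{k_2}(x_2)\cdots f_{k_r}(x_r) = y^\ell
\end{align}
in positive integers $x_1,\ldots,x_r,y$. Overlapping blocks lead to trivial solutions, so we ask for solutions \emph{in disjoint blocks}: the $r$ blocks may occur in any order, but no two may meet. Erd\H{o}s and Graham \cite[p. 67]{EG} suggested that there are only finitely many such solutions when $\ell=2$ and every $k_i \geq 4$ (see also \cite[Problem 363]{Bloom}).

Ska\l{}ba \cite{Sk} showed that solutions are plentiful if the number of blocks is allowed to vary. The first infinite families with $r$ fixed are due to Ulas \cite{Ul}, who treated blocks of length four with $r=4$ or $r \geq 6$. He conjectured that the same phenomenon occurs for every length: if $\ell = 2$, $k_1=\cdots=k_r=k$, and $r$ is sufficiently large in terms of $k$, then \eqref{eq:main} has infinitely many solutions in disjoint blocks. Bauer and Bennett \cite{BB} added the cases $r=3,5$ for $k=4$, and Bennett and van Luijk \cite{BvL} proved the conjecture for $k=5$, with $r \geq 5$. Y\i ld\i z and G\"urel \cite{YG} gave further parametrizations, as well as examples with blocks of length six and seven. (See \cite{TU} for related equations.) Close in spirit to the present paper is recent work of Yudin \cite[Appendix A]{Yu}, who uses families linear in a parameter to obtain $\ell$th powers as products of a fixed number of distinct factorials of comparable size. To our knowledge, Ulas's conjecture has remained open for general $k$.

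We prove that $2k-1$ blocks of length $k$ are enough to represent every positive integer up to a square factor.

\begin{theorem}\label{thm:squares}
Let $k$ be a positive integer, and let $b$ be a positive squarefree integer. The equation
\begin{align}\label{eq:by2}
f_k(x_1)f_k(x_2)\cdots f_k(x_{2k-1}) = by^2
\end{align}
has solutions in disjoint blocks with $\min_i x_i$ arbitrarily large.
\end{theorem}

The solutions are explicit. For example, the eleven blocks of length six that begin at
\begin{equation}\label{eq:example}
\begin{gathered}
2520,\ 2772,\ 3080,\ 3465,\ 3960,\ 4620,\\
5550,\ 6936,\ 9246,\ 13866,\ 27726
\end{gathered}
\end{equation}
have a square as their product. Since the number of blocks in Theorem \ref{thm:squares} does not depend on $b$, we obtain Ulas's conjecture in a strong form.

\begin{corollary}\label{cor:ulas}
Let $\ell=2$, and suppose that, for some $k$, at least $2k-1$ of the lengths $k_1,\ldots,k_r$ are equal to $k$. Then \eqref{eq:main} has infinitely many solutions in disjoint blocks. In particular, Ulas's conjecture holds for every $k$, and for all $r \geq 2k-1$.
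\end{corollary}

Our second theorem covers all exponents and arbitrary lengths.

\begin{theorem}\label{thm:powers}
There is an absolute constant $C$ with the following property. Let $K,\ell \geq 2$ and $1 \leq k_1,\ldots,k_r \leq K$ be integers, and suppose that
\begin{align}\label{eq:threshold}
r \geq \min\left\{\ell^6K^{3\ell+1},\ (K\ell)^{C\log\log(K\ell)}\right\}.
\end{align}
Then \eqref{eq:main} has solutions in disjoint blocks with $\min_i x_i$ arbitrarily large.
\end{theorem}

In the opposite direction, Erd\H{o}s asked whether for each $r$ there is a $k$ such that a product of $r$ disjoint blocks, all of length at least $k$, is never a perfect power \cite[Problem 930]{Bloom}. We do not answer this question, but Corollary \ref{cor:ulas} shows that any such $k$ must exceed $(r+1)/2$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} begins with the deduction of Corollary \ref{cor:ulas}. We then introduce \emph{block polynomials} (Definition \ref{defn:block}), which turn the construction of solutions into a problem about covering points by arithmetic progressions, and we record the identity on which both theorems rest (Lemma \ref{lem:table}). Theorem \ref{thm:squares} is proved in Section \ref{sec:squares}.

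In Section \ref{sec:powers} we reduce Theorem \ref{thm:powers} to the problem of completing one particular block polynomial to an $\ell$th power (Proposition \ref{prop:completion}). We solve this problem in two ways, which account for the two bounds in \eqref{eq:threshold}. The first uses an $\ell$-dimensional multiplication table. The second combines Lemma \ref{lem:table} with a zero-sum argument and a construction of Green and Ruzsa \cite{GR}.

Section \ref{sec:lower} discusses how many blocks are necessary in families of the kind we construct.

\section{Preliminaries and the basic identity}\label{sec:prelim}

We start with the short deduction of the corollary.

\begin{proof}[Proof of Corollary \ref{cor:ulas} assuming Theorem \ref{thm:squares}]
Set aside $2k-1$ of the blocks of length $k$, and place the others, if there are any, in arbitrary disjoint positions. Write their product as $bz^2$ with $b$ squarefree. Theorem \ref{thm:squares} gives infinitely many solutions of \eqref{eq:by2} lying entirely to the right of the blocks already placed. For each of them, the product of all $r$ blocks is $(byz)^2$.
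\end{proof}

In all of our solutions the integers $x_i$ are values of linear polynomials. It is convenient to normalize as follows. The length $k$ is fixed and is suppressed from the notation.

\begin{definition}\label{defn:block}
For a rational number $m \geq 0$ and an integer $u$, put
\begin{align*}
P_{m,u}(t) = \prod_{i=0}^{k-1}\big(t+m(u+i)\big).
\end{align*}
If $m>0$, we call $P_{m,u}$ a \emph{block polynomial} with \emph{step} $m$.
\end{definition}

Note that $P_{0,u}(t)=t^k$ is not counted as a block polynomial.

\begin{lemma}\label{lem:specialize}
Let $P_{m_1,u_1},\ldots,P_{m_n,u_n}$ be block polynomials with distinct steps, and let $M$ be a positive integer such that every $M/m_i$ is an integer. For $t$ a multiple of $M$, put $x_i = t/m_i+u_i$. Then the $x_i$ are integers, and
\begin{align*}
\prod_{i=1}^n f_k(x_i) = (m_1\cdots m_n)^{-k}\prod_{i=1}^n P_{m_i,u_i}(t).
\end{align*}
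As $t \to \infty$, every $x_i$ and every $|x_i-x_j|$ with $i \neq j$ tends to infinity. In particular, the blocks beginning at the $x_i$ are disjoint for large $t$.
\end{lemma}
\begin{proof}
The identity follows from $P_{m,u}(t)=m^kf_k(t/m+u)$. The last two assertions hold because the numbers $1/m_i$ are positive and distinct.
\end{proof}

We therefore look for products of block polynomials with distinct steps in which the multiplicity of each root is divisible by $\ell$. The roots of $P_{m,u}$ form an arithmetic progression of length $k$ and difference $m$, so this is a covering problem. The obvious way to cover a set twice by progressions is to take the rows and the columns of a $k \times k$ grid. But the rows of a grid all have the same difference, and in general they do not consist of integer multiples of that difference, as Definition \ref{defn:block} requires. A multiplication table has neither defect.

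\begin{lemma}\label{lem:table}
Let $u,v \geq 0$ be integers, and let $c$ be a positive rational number. Then
\begin{align*}
\prod_{i=u}^{u+k-1} P_{ci,v}(t) = \prod_{j=v}^{v+k-1}P_{cj,u}(t).
\end{align*}
\end{lemma}
\begin{proof}
Each side is the product of $t+cij$ over $u \leq i < u+k$ and $v \leq j < v+k$.
\end{proof}

We use two further operations. The first moves a block by one place:
\begin{align}\label{eq:shift}
(t+km)P_{m,0}(t) = tP_{m,1}(t).
\end{align}
The second is \emph{dilation} by a positive rational number $c$, which sends a monic polynomial $G(t)$ to $c^{\deg G}G(t/c)$. Dilation respects products, so it preserves $\ell$th powers of monic polynomials, and it sends $P_{m,u}$ to $P_{cm,u}$.

\section{The proof of Theorem \ref{thm:squares}}\label{sec:squares}

Apply Lemma \ref{lem:table} with $u=0$, $v=k$, and $c=1$. Writing $W(t)$ for the common value of the two sides, we have
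\begin{align*}
W(t) = t^k\prod_{m=1}^{k-1}P_{m,k}(t) = \prod_{m=k}^{2k-1}P_{m,0}(t).
\end{align*}
The $2k-1$ block polynomials here have the distinct steps $1,2,\ldots,2k-1$. Put $F=(2k-1)!$ and
\begin{align}\label{eq:xm}
x_m =
\begin{cases}
t/m+k, & 1 \leq m \leq k-1,\\
t/m, & k \leq m \leq 2k-1.
\end{cases}
\end{align}
Multiplying the two expressions for $W(t)$ gives
\begin{align}\label{eq:key}
(Ft)^k\prod_{m=1}^{2k-1}f_k(x_m) = W(t)^2.
\end{align}

We let $t$ tend to infinity through multiples of $F$. By Lemma \ref{lem:specialize}, the $x_m$ are then integers tending to infinity, and the blocks are eventually disjoint. This remains true if one of the blocks is moved by one place. It is enough to make the product of the blocks equal to $by^2$ with $y$ rational, because the product is an integer and $b$ is squarefree.

\subsection{$k$ odd, or $b=1$}

Take $t=bFw^2$, where $w$ is any large integer. Then $(Ft)^k = b^k(Fw)^{2k}$. In the present case $b^{k+1}$ is a square, so \eqref{eq:key} shows that the product of the blocks is $b$ times a rational square.

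When $k$ is even and $b=1$, the factor $(Ft)^k$ is a square for every $t$, and any large common multiple of $1,2,\ldots,2k-1$ will do. The example \eqref{eq:example} is \eqref{eq:xm} with $k=6$ and $t=27720$.

\subsection{$k$ even and $b>1$}

Now \eqref{eq:key} shows that $\prod_m f_k(x_m)$ is a rational square for every positive integer $t$. Replace $x_k=t/k$ by $t/k+1$, and leave the other blocks unchanged. By \eqref{eq:shift}, this multiplies the product by $(t+k^2)/t$.

As in \cite{Ul,BB}, we finish with a Pell equation. The integer $bF^2$ is not a square, so
\begin{align*}
z^2-bF^2w^2=1
\end{align*}
has infinitely many solutions in positive integers $z,w$. For $t=k^2bF^2w^2$ we find
\begin{align*}
\frac{t+k^2}{t} = \frac{z^2}{bF^2w^2} = b\left(\frac{z}{bFw}\right)^2.
\end{align*}
The product of the blocks is again $b$ times a rational square, and Theorem \ref{thm:squares} is proved. \qed

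\section{The proof of Theorem \ref{thm:powers}}\label{sec:powers}

For a general exponent we need to cover each point a multiple of $\ell$ times. We also need a substitute for the Pell equation, which allowed us to absorb any extra blocks. The following proposition supplies both.

\begin{proposition}\label{prop:completion}
There is an absolute constant $C_0>0$ such that, for all $k,\ell \geq 2$, there is a positive integer
\begin{align*}
T=T(k,\ell) \leq \min\left\{\ell k^{\ell-1},\ (k\ell)^{C_0\log\log(k\ell)}\right\}
\end{align*}
with the following property. For every positive rational $m$ and every finite set $\Sigma \subset \mathbb{Q}$, there are $T-1$ block polynomials, with distinct steps not in $\Sigma$, whose product with $P_{m,1}$ is the $\ell$th power of a monic polynomial in $\mathbb{Q}[t]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:powers} assuming Proposition \ref{prop:completion}]
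Call a list of lengths \emph{soluble} if the corresponding equation \eqref{eq:main} has solutions in disjoint blocks with $\min_i x_i$ arbitrarily large. The concatenation of two soluble lists is soluble, since a solution for the second can be placed to the right of a solution for the first.

A list containing the length $1$ is soluble. Indeed, we may place the other blocks anywhere, call their product $B$, and take the block of length $1$ to be $\{B^{\ell-1}w^\ell\}$ with $w$ large. We may therefore assume that every $k_i \geq 2$.

Fix $k \geq 2$, and put $T=T(k,\ell)$ and $U=\ell T$. We claim that the following lists are soluble:
\begin{enumerate}
\item[(a)] $U$ copies of $k$;
\item[(b)] one copy of $h$ together with $hU$ copies of $k$, for any $h \geq 1$;
\item[(c)] $n$ copies of $k$, for any $n \geq kU^2$.
\end{enumerate}

For (a), apply Proposition \ref{prop:completion} with $m=1$ and $\Sigma=\{1\}$. This gives $T$ block polynomials with distinct steps whose product is $W(t)^\ell$, for some monic $W \in \mathbb{Q}[t]$. Let $A$ be the product of the steps. By Lemma \ref{lem:specialize}, each large $t$ divisible by a suitable $M$ gives $T$ disjoint blocks with product $A^{-k}W(t)^\ell$. Use $\ell$ such values $t_1,\ldots,t_\ell$, each sufficiently large in terms of the previous ones. We obtain $U$ disjoint blocks with product
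\begin{align*}
\big(A^{-k}W(t_1)\cdots W(t_\ell)\big)^\ell.
\end{align*}
This is an integer and the $\ell$th power of a positive rational number, hence the $\ell$th power of a positive integer.

For (b), apply Proposition \ref{prop:completion} with $m=c/k$ for $c=k+1,\ldots,k+h$ in turn. At each stage let $\Sigma$ consist of $1$, all $h$ numbers $c/k$, and all the steps chosen earlier. We obtain $hT$ block polynomials, among them the $P_{c/k,1}$, whose steps are distinct and different from $1$, and whose product is
\begin{align*}
G(t)=W(t)^\ell
\end{align*}
for some monic $W \in \mathbb{Q}[t]$. Let $G^*$ be the product in which each $P_{c/k,1}$ is replaced by $P_{c/k,0}$. By \eqref{eq:shift} we have $(t+c)P_{c/k,0}(t)=tP_{c/k,1}(t)$, and so
\begin{align*}
f_h(t+k+1)\,G^*(t) = t^hW(t)^\ell.
\end{align*}
The products $G$ and $G^*$ involve the same steps. Let $A$ be the product of these steps, and let $M$ be as in Lemma \ref{lem:specialize}. Take $t_j=(Mw_j)^\ell$ for $1 \leq j \leq \ell$, where $w_1$ is a large integer and each later $w_j$ is sufficiently large in terms of the previous ones. We use the block of length $h$ beginning at $t_1+k+1$, the blocks given by $G^*$ at $t_1$, and the blocks given by $G$ at $t_2,\ldots,t_\ell$. They are disjoint, by Lemma \ref{lem:specialize} and because no step equals $1$. There are $\ell hT=hU$ blocks besides the first, and the product of all the blocks is
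\begin{align*}
\big(A^{-k}(Mw_1)^hW(t_1)\cdots W(t_\ell)\big)^\ell.
\end{align*}
This proves (b).

For (c), note that (b) with $h=k$ makes $kU+1$ copies of $k$ soluble. Choose $0 \leq a<U$ with $a \equiv n \pmod U$. Then $a(kU+1) \leq kU^2 \leq n$, and $n-a(kU+1)$ is divisible by $U$. Thus (c) follows from (a) and (b) by concatenation.

Now put $V=\ell\max_{2 \leq k \leq K}T(k,\ell)$. If $C$ is large enough, then \eqref{eq:threshold} and Proposition \ref{prop:completion} imply $r \geq K^4V^3$. Let $k$ be a most frequent length among $k_1,\ldots,k_r$, so that $k$ occurs at least $K^3V^3$ times. If another length occurs at least $KV^2$ times, then its copies form a soluble list by (c), and we remove them. At most $(K-2)KV^2$ entries different from $k$ remain. By (b), each of these forms a soluble list together with at most $KV$ copies of $k$. After removing these lists too, we are left with at least
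\begin{align*}
K^3V^3-(K-2)K^2V^3 \geq KV^2
\end{align*}
copies of $k$, and they form a soluble list by (c).
\end{proof}

It remains to prove Proposition \ref{prop:completion}. For the second of its two bounds we use the following theorem of van Emde Boas and Kruyswijk, in the form given in \cite[Theorem 1.1]{AGP}: if $H$ is a finite abelian group of exponent $\ell$, then every sequence of at least $\ell(1+\log(|H|/\ell))$ elements of $H$ has a nonempty subsequence with sum zero. Zero-sum arguments for products of blocks go back to Ska\l{}ba \cite{Sk}. The progressions in the next proof, and the estimate for the number of points they occupy, are due to Green and Ruzsa \cite[Section 5]{GR}.

\begin{lemma}\label{lem:cover}
Let $k,\ell \geq 2$. There is a finite set $S$ of nonnegative integers, and there are integers $u_d$ for $d \in S$, such that:
\begin{itemize}
\item $0 \in S$ and $u_0=0$,
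\item $|S| \leq (k\ell)^{O(\log\log(k\ell))}$, with an absolute implied constant,
\item for all integers $0 \leq i<k$ and $z$, the number of $d \in S$ with $u_d+id=z$ is divisible by $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu$ be the least integer with $(3/2)^\nu \geq k^2\ell^2$, and let $Q$ be the product of the first $\nu$ odd primes. Chebyshev's estimates give $\log Q \ll \nu\log \nu$, so $Q \leq (k\ell)^{O(\log\log(k\ell))}$. For $0 \leq d<Q$, let $u_d$ be the least nonnegative residue of $d^2$ modulo $Q$, and put
\begin{align*}
L_d=\{(i,u_d+id) : 0 \leq i<k\}, \qquad E = \bigcup_{0 \leq d<Q}L_d.
\end{align*}

Fix $i$. For each prime $p \mid Q$ we have
\begin{align*}
4(u_d+id) \equiv (2d+i)^2-i^2 \pmod p,
\end{align*}
so $u_d+id$ occupies at most $(p+1)/2 \leq 2p/3$ residue classes modulo $p$ as $d$ varies. It therefore occupies at most $(2/3)^\nu Q$ classes modulo $Q$. Since $0 \leq u_d+id<kQ$, it takes at most $k(2/3)^\nu Q$ values. Summing over $i$ gives
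\begin{align*}
|E| \leq k^2(2/3)^\nu Q \leq Q/\ell^2.
\end{align*}

Regard the indicator functions of the $Q$ sets $L_d$ as elements of $H=(\mathbb{Z}/\ell\mathbb{Z})^E$. We have
\begin{align*}
\ell\big(1+\log(|H|/\ell)\big) = \ell\big(1+(|E|-1)\log \ell\big) \leq \ell^2|E| \leq Q.
\end{align*}
Hence there is a nonempty set $S \subseteq \{0,\ldots,Q-1\}$ such that every point of $E$ lies in a multiple of $\ell$ of the sets $L_d$ with $d \in S$. This gives the second and third properties. To get the first, let $e=\min S$ and replace each pair $(d,u_d)$ by $(d-e,u_d-u_e)$. For each $i$ this translates all the numbers $u_d+id$ by the same amount, so the third property is preserved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:completion}]
By dilation, we may assume $m=1$. We give two constructions. In each, the number of block polynomials is independent of $\Sigma$, and we take $T$ to be the smaller of the two numbers.

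\emph{First construction.} Let $N_2,\ldots,N_\ell$ be positive integers to be chosen, put $N_1=1$ and $D=N_2\cdots N_\ell$, and let $I_s=\{N_s,\ldots,N_s+k-1\}$. Define
\begin{align*}
W(t)=\prod_{a_1 \in I_1}\cdots\prod_{a_\ell \in I_\ell}\left(t+\frac{a_1\cdots a_\ell}{D}\right).
\end{align*}
Fix $s$ and all the $a_j$ with $j \neq s$. The product over $a_s \in I_s$ is then the block polynomial $P_{\mu,N_s}$, where
\begin{align}\label{eq:steps}
\mu = \frac{1}{D}\prod_{j \neq s}a_j.
\end{align}
Thus each of the $\ell$ choices of $s$ expresses $W$ as a product of $k^{\ell-1}$ block polynomials. Multiplying these expressions, we write $W^\ell$ as a product of $\ell k^{\ell-1}$ block polynomials. The one with $s=1$ and $a_j=N_j$ for all $j \geq 2$ is $P_{1,1}$.

Write $a_j=N_j+i_j$ with $0 \leq i_j<k$, and view the steps \eqref{eq:steps} as rational functions of $N_2,\ldots,N_\ell$. By unique factorization of polynomials they are pairwise distinct, and all except the step of $P_{1,1}$ are nonconstant. A nonzero polynomial cannot vanish at every point with positive integer coordinates. We may therefore choose $N_2,\ldots,N_\ell$ so that the nonconstant steps take distinct values outside $\Sigma$.

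\emph{Second construction.} Take $S$ and the $u_d$ from Lemma \ref{lem:cover}. We first make the differences of the progressions coprime and then align the progressions by the Chinese remainder theorem. A similar device is used in \cite[Proposition 4.1]{GR}.

Let $q$ be a positive integer divisible by every prime up to $\max(S \cup \{k\})$, and put $m_d=1+dq$ for $d \in S$. Every prime factor of $m_d$ exceeds $\max(S \cup \{k\})$. A common prime factor of $m_d$ and $m_{d'}$ with $d \neq d'$ would divide $d-d'$, so the $m_d$ are pairwise coprime. Hence there are arbitrarily large integers $N$ for which all the numbers
\begin{align*}
v_d = \frac{N+u_dq}{m_d}, \qquad d \in S,
\end{align*}
are integers. Note that $m_0=1$ and $v_0=N$. Since
\begin{align*}
m_d(v_d+i) = N+i+(u_d+id)q,
\end{align*}
Lemma \ref{lem:cover} shows that $\prod_{d \in S}P_{m_d,v_d}$ is the $\ell$th power of a monic polynomial.

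Dilate this product by $a/N$ for each $a=1,\ldots,k$, and multiply the results. By Lemma \ref{lem:table}, the factors with $d=0$ combine to give
\begin{align*}
\prod_{a=1}^kP_{a/N,N} = \prod_{j=N}^{N+k-1}P_{j/N,1}.
\end{align*}
It follows that
\begin{align}\label{eq:second}
P_{1,1}\cdot\prod_{i=1}^{k-1}P_{1+i/N,1}\cdot\prod_{a=1}^k\ \prod_{d \in S \setminus\{0\}}P_{am_d/N,v_d}
\end{align}
is the $\ell$th power of a monic polynomial. It is a product of $k|S| \leq (k\ell)^{C_0\log\log(k\ell)}$ block polynomials, for a suitable absolute constant $C_0$.

The integers $am_d$ in \eqref{eq:second} do not depend on $N$. They are distinct, because $a$ is the largest divisor of $am_d$ having no prime factor greater than $k$. As $N \to \infty$, the steps $am_d/N$ decrease strictly to $0$ and the steps $1+i/N$ decrease strictly to $1$. For large $N$ all of these steps are therefore distinct and lie outside $\Sigma$.
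\end{proof}

\section{The number of blocks in a linear family}\label{sec:lower}

The results of \cite{BB,BvL} show that the bound $2k-1$ in Ulas's conjecture can be lowered for $k=4$ and $k=5$, and we do not know the best bound in general. However, for families like \eqref{eq:xm} the number of blocks must grow at least like a power of $k$.

\begin{proposition}\label{prop:lower}
Let $k \geq 3$, and let $a_i \geq 1$ and $b_i$ be integers for $1 \leq i \leq r$. Suppose that, for infinitely many positive integers $t$, the blocks of length $k$ beginning at $a_it+b_i$ are disjoint and their product is a square. Then $r \gg \sqrt{k}/\log k$.
\end{proposition}
\begin{proof}
By Siegel's theorem \cite{Si}, an integer polynomial with at least three roots of odd multiplicity is a square at only finitely many integers. Hence $\prod_i f_k(a_it+b_i)$ has at most two roots of odd multiplicity. In particular, $r \geq 2$.

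Assume that $a_1$ is the largest of the $a_i$. For each $i$ with $a_i<a_1$, choose a prime $p_i$ dividing $a_1/\gcd(a_1,a_i)$. For all but at most two $j \in \{0,\ldots,k-1\}$, we have
\begin{align*}
\frac{b_1+j}{a_1}=\frac{b_i+j'}{a_i}
\end{align*}
for some $i \neq 1$ and $0 \leq j'<k$. Here $a_i \neq a_1$, since otherwise the two blocks would meet for every $t$. Thus $a_i<a_1$ and $a_1 \mid a_i(b_1+j)$, so $p_i \mid b_1+j$.

We have found a run of at least $(k-2)/3$ consecutive integers, each divisible by one of at most $r$ given primes. Iwaniec \cite{Iw} proved that such a run has length $O((r\log r)^2)$, and the proposition follows.
\end{proof}

There is also an obstacle to a bound in Proposition \ref{prop:completion} that is polynomial in both $k$ and $\ell$. Suppose that, for a fixed $B$ and all $k,\ell \geq 2$, some product of $n$ block polynomials with distinct steps is an $\ell$th power, where $1 \leq n \leq (k\ell)^B$. Then $n \geq \ell$, and the product has at most $nk/\ell \leq k^2n^{1-1/B}$ distinct roots. These roots contain $k$-term progressions with $n$ different common differences. Clearing denominators, and letting first $\ell$ and then $k$ tend to infinity, we would contradict the arithmetic Kakeya conjecture of Katz and Tao in the form \cite[Conjecture $1'$]{GR}.

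\end{document}
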